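\documentclass[11pt]{amsart}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}

\title[Fourier method and localization of spectra]
{A short proof of the localization of spectra for Hill operators
with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short self--contained proof of the theorems of Djakov and
Mityagin on the Fourier representation and the localization of spectra
of Hill operators with complex $H^{-1}$--potentials. One algebraic
identity yields a resolvent estimate that covers the whole spectral
plane and all three boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the Fourier method for the
Hill--Schr\"odinger operator
\begin{equation}
\label{1.1} Ly=-y''+v(x)y, \qquad x\in[0,\pi],
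\end{equation}
whose potential is a complex--valued distribution with
\begin{equation}
\label{1.2} v\in H^{-1}_{loc}(\mathbb{R}), \qquad v(x+\pi)=v(x).
\end{equation}

For square integrable $v$, the periodic, antiperiodic and Dirichlet
eigenvalues stay at a bounded distance from the squares of integers.
This follows from the Neumann series for the resolvent, written in the
eigenbasis of $-d^2/dx^2$ (see the survey \cite{DM06}). Under
(\ref{1.2}) two questions arise. The basis functions need not lie in
the domain of $L$, so the passage to matrices has to be justified. The
matrix of $v$ may have unbounded entries, so the series needs a new
estimate.

The operator itself is defined through quasi--derivatives, after
A.~Savchuk and A.~Shkalikov \cite{SS}. The potentials (\ref{1.2}) are
exactly the distributions $v=C+Q'$, where $C$ is a constant and
$Q\in L^2_{loc}(\mathbb{R})$ is $\pi$--periodic (see R.~Hryniv and
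Ya.~Mykytyuk \cite[Remark 2.3]{HM01}). One reads (\ref{1.1}) as
\begin{equation}
\label{1.3} \ell(y)=-u'-Qy'+Cy, \qquad u=y'-Qy,
\end{equation}
and imposes one of the following boundary conditions ($bc$):

\smallskip
(a) $Per^+: \quad y(\pi)=y(0), \quad u(\pi)=u(0)$;

(b) $Per^-: \quad y(\pi)=-y(0), \quad u(\pi)=-u(0)$;

(c) $Dir: \quad y(0)=y(\pi)=0$.
\smallskip

P.~Djakov and B.~Mityagin \cite{DM} answered both questions. They found
the Fourier representations of the resulting operators $L_{bc}$
(Theorems 11 and 16 there). Then they proved that the spectrum lies in a
rectangle and a sequence of discs $|\lambda-n^2|<n/4$, and counted the
eigenvalues in each of these sets (Theorem 21). We reprove all three
theorems in full generality.

The localization in \cite{DM} rests on Lemmas 17--20 of that paper.
The plane is cut into vertical strips, and a half--plane with a
rectangle removed is treated separately. In each of the two cases a
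double sum is split into three ranges, which are handled by auxiliary
estimates of lattice sums. The same lemmas are relied on in later work
\cite{Ba,DM08,DM09}.

There are other routes to results of this kind. T.~Kappeler and
C.~M\"ohr \cite{KM,Mo}, and V.~Mikhailets and V.~Molyboga \cite{MM04},
use convolution estimates in shifted weighted sequence spaces. The proof
in \cite{MM04} also works region by region. It splits $v$ into a smooth
part and a small part, and appeals to the known result for the smooth
part. Eigenvalue asymptotics can also be derived from an asymptotic
analysis of the solutions of $\ell(y)=\lambda y$, see \cite{SS,HM06}.

Our proof needs no case analysis in $\lambda$, no splitting of the sums
or of the potential, and no information about solutions. With
$\lambda=z^2$, its source is the identity
\begin{equation}
\label{1.4}
\frac{(k-m)^2}{(\lambda-k^2)(\lambda-m^2)}
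=\left(\frac1{z-k}-\frac1{z-m}\right)
 \left(\frac1{z+m}-\frac1{z+k}\right).
\end{equation}
The numerator on the left is the growth caused by the derivative in
$v=C+Q'$. It has disappeared on the right, and one application of the
Cauchy inequality gives the bound we need.

The frame of the argument is taken from \cite{DM}: the symmetric
factorization of the resolvent, the use of the Hilbert--Schmidt norm,
and the deformation to the free operator. A single partial fraction of
the kind seen in (\ref{1.4}), with integer $z$, is used in
\cite[Section 3]{DM08} to estimate Riesz projections once localization
is known. At negative energies the corresponding Hilbert--Schmidt norm
was computed exactly by R.~Killip, M.~Vi\c{s}an and X.~Zhang \cite{KVZ}.
What we add is the use of the product (\ref{1.4}) for complex $z$, and
the single estimate (\ref{4.5}) that results from it.

Section 2 puts the boundary value problems in weak form. This step is
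the familiar link between quasi--derivatives and form sums (compare
\cite{SS,HM01,MM07}), and we include its proof. Section 3 reads off the
Fourier representations, for all three boundary conditions together
(Theorem~\ref{thmF}). Section 4 contains the main estimate and the
localization theorem (Theorem~\ref{thmL}), with an explicit threshold
and explicit radii. A few complements are collected in Section 5.

\section{Preliminary results}

1. We write $H^0=L^2([0,\pi])$, $H^1=H^1([0,\pi])$ and
$(f,g)=\frac1\pi\int_0^\pi f\overline g\,dx$. Let $H^1_{bc}$ consist of
the $y\in H^1$ with $y(\pi)=\pm y(0)$ if $bc=Per^\pm$, and with
$y(0)=y(\pi)=0$ if $bc=Dir$. The domain $D(L_{bc})$ consists of the
$y\in H^1_{bc}$ such that $u=y'-Qy$ is absolutely continuous, $bc$
holds, and $\ell(y)\in H^0$. On this domain $L_{bc}y=\ell(y)$.

Each $bc$ comes with an orthonormal basis $(e_k)_{k\in\Gamma}$ of $H^0$
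and a symmetric set of integers $\Lambda$:
$$
\begin{array}{llll}
Per^+: & e_k=e^{ikx}, & \Gamma=2\mathbb{Z}, & \Lambda=\Gamma;\\
Per^-: & e_k=e^{ikx}, & \Gamma=1+2\mathbb{Z}, & \Lambda=\Gamma;\\
Dir: & e_k=\sqrt2\sin kx, & \Gamma=\mathbb{N}=\{1,2,\dots\}, &
\Lambda=\mathbb{Z}.
\end{array}
$$
We put $f_k=(f,e_k)$. Integration by parts gives
\begin{equation}
\label{2.1} (f',e_k')=k^2f_k, \qquad f\in H^1_{bc}.
\end{equation}
Hence the $e_k$ are orthogonal and complete in $H^1_{bc}$ as well, and
\begin{equation}
\label{2.2}
H^1_{bc}=\Big\{f\in H^0:\ \sum_{k\in\Gamma}(1+k^2)|f_k|^2<\infty\Big\}.
\end{equation}

\medskip
2. Since $H^1$ is continuously embedded in $C([0,\pi])$, the form
$$
b(y,\varphi)=-\frac1\pi\int_0^\pi Q\,(y\overline\varphi)'\,dx
$$
is bounded on $H^1\times H^1$.

\begin{Lemma}
\label{lemW} Let $y\in H^1_{bc}$ and $h\in H^0$. Then $y\in D(L_{bc})$
and $L_{bc}y=h$ if and only if
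\begin{equation}
\label{2.3} (y',\varphi')+b(y,\varphi)+C(y,\varphi)=(h,\varphi)
\quad\text{for all } \varphi\in H^1_{bc}.
\end{equation}
\end{Lemma}

\begin{proof}
The functions $u=y'-Qy$ and $w=Cy-Qy'-h$ are integrable, and
(\ref{2.3}) reads $(u,\varphi')+(w,\varphi)=0$. This holds for all
$\varphi\in C_0^\infty(0,\pi)$ exactly when $u$ is absolutely continuous
and $u'=w$, that is, when $\ell(y)=h$. In that case, for every
$\varphi\in H^1_{bc}$,
$$
\pi\big[(u,\varphi')+(w,\varphi)\big]
=u(\pi)\overline{\varphi(\pi)}-u(0)\overline{\varphi(0)}.
$$
For $Dir$ the right side is zero. For $Per^\pm$ it equals
$(\pm u(\pi)-u(0))\overline{\varphi(0)}$, so it vanishes for all
$\varphi$ exactly when $u(\pi)=\pm u(0)$.
\end{proof}

\medskip
3. We use three textbook facts from operator theory
\cite[Sections I.4.6, III.6]{Ka}. If an operator $L$ has a compact
resolvent at one point, then its spectrum is discrete, i.e., it consists
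of isolated eigenvalues of finite algebraic multiplicity. If the
boundary of a disc or rectangle $G$ avoids this spectrum, then the rank
of the Riesz projection
$\frac1{2\pi i}\int_{\partial G}(\lambda-L)^{-1}d\lambda$ is the number
of eigenvalues in $G$, counted with algebraic multiplicity. Finally, the
rank is constant along a norm continuous path of projections.

\section{Fourier representation of the operators $L_{Per^\pm}$ and
$L_{Dir}$}

Let $q(s)=(Q,e^{isx})$ for $s\in2\mathbb{Z}$. Let
$\tilde q(s)=(Q,\sqrt2\sin sx)$ for $s\ge0$, so that $\tilde q(0)=0$.
For $k,m\in\Gamma$ we set $V_{km}=b(e_m,e_k)$. The product
$e_m\overline{e_k}$ equals $e^{-i(k-m)x}$ for $Per^\pm$, and
$\cos(k-m)x-\cos(k+m)x$ for $Dir$. Differentiating it, we find
\begin{equation}
\label{3.1}
V_{km}=\begin{cases}
i(k-m)\,q(k-m), & bc=Per^\pm,\\[1mm]
\frac1{\sqrt2}\big[\,|k-m|\,\tilde q(|k-m|)-(k+m)\,\tilde q(k+m)\big],
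& bc=Dir.
\end{cases}
\end{equation}
For a sequence $\xi=(\xi_k)_{k\in\Gamma}$ with
$\sum(1+k^2)|\xi_k|^2<\infty$, put
\begin{equation}
\label{3.2}
(\mathcal{L}\xi)_k=k^2\xi_k+\sum_{m\in\Gamma}V_{km}\xi_m+C\xi_k.
\end{equation}
Let $D(\mathcal{L})$ consist of those $\xi$ for which, in addition,
$\mathcal{L}\xi\in\ell^2(\Gamma)$. Let
$\mathcal{F}:H^0\to\ell^2(\Gamma)$ be the unitary map $f\mapsto(f_k)$.

\begin{Theorem}
\label{thmF} For $bc=Per^\pm$ and $bc=Dir$ the series in (\ref{3.2})
converge absolutely, and
$$
D(L_{bc})=\mathcal{F}^{-1}D(\mathcal{L}), \qquad
L_{bc}=\mathcal{F}^{-1}\mathcal{L}\,\mathcal{F}.
$$
\end{Theorem}

\begin{proof}
By (\ref{2.2}), the sequences admitted in (\ref{3.2}) are the
$\mathcal{F}y$ with $y\in H^1_{bc}$. The series $y=\sum y_me_m$
converges in $H^1$ in any order, so $b(y,e_k)=\sum_mV_{km}y_m$ with
absolute convergence. Both sides of (\ref{2.3}) are continuous in
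$\varphi\in H^1_{bc}$, so it suffices to test (\ref{2.3}) on
$\varphi=e_k$. By (\ref{2.1}), this gives precisely the equations
$(\mathcal{L}\mathcal{F}y)_k=h_k$, $k\in\Gamma$. Lemma~\ref{lemW}
completes the proof.
\end{proof}

\section{Localization of spectra}

In this section $s$ runs over $2\mathbb{Z}$ for $Per^\pm$ and over
$\mathbb{Z}$ for $Dir$. Thus $\Lambda+s=\Lambda=-\Lambda$. The following
lemma replaces all estimates of lattice sums.

\begin{Lemma}
\label{lemS} Let $0<d\le1/2$, $z\ne0$ and $\dist(z,\Lambda)\ge d$. Then,
for every $s$,
\begin{equation}
\label{4.1}
\sum_{m\in\Lambda}\frac{s^2}{|z^2-m^2|\,|z^2-(m+s)^2|}
\le\frac4{d^2}\,\min\Big(4,\frac{s^2}{|z|^2}\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Consider the sequence $g(m)=1/(z-m)$, $m\in\Lambda$. On either side of
$\operatorname{Re}z$, the first point of $\Lambda$ is at distance at
least $d$ from $z$, and the $j$-th point after it is at distance at
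least $j$. Therefore
$$
\|g\|^2_{\ell^2(\Lambda)}\le2\,(d^{-2}+\pi^2/6)\le4d^{-2}.
$$
By (\ref{1.4}) with $k=m+s$, the $m$-th term in (\ref{4.1}) equals
$$
|g(m+s)-g(m)|\cdot|g(-m)-g(-m-s)|.
$$
Each factor has $\ell^2$--norm at most $2\|g\|$, so the Cauchy
inequality bounds the sum by $4\|g\|^2$. On the other hand, the sequence
$$
\frac1{z^2-m^2}=\frac{g(m)+g(-m)}{2z}
$$
has $\ell^2$--norm at most $\|g\|/|z|$, so the same inequality bounds
the sum by $s^2\|g\|^2/|z|^2$.
\end{proof}

Put $r(s)=|q(s)|$ for $Per^\pm$ and $r(s)=|\tilde q(|s|)|/\sqrt2$ for
$Dir$. In both cases $\sum r(s)^2=\|Q\|^2$. We measure the potential by
\begin{equation}
\label{4.2}
\varepsilon(t)=\frac{|C|}t+
2\bigg(\sum_s\min\Big(4,\frac{s^2}{t^2}\Big)r(s)^2\bigg)^{1/2},
\qquad t>0.
\end{equation}
The function $\varepsilon(t)$ is nonincreasing, and $t\varepsilon(t)$ is
nondecreasing. By dominated convergence,
\begin{equation}
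\label{4.3} \varepsilon(t)\to0 \quad\text{as } t\to\infty.
\end{equation}

For $\lambda=z^2$ with $z\notin\Lambda$, choose any square roots
$\kappa_k=(\lambda-k^2)^{-1/2}$. Let $K$ and $T$ be given, in the basis
$(e_k)_{k\in\Gamma}$, by the matrices
\begin{equation}
\label{4.4} K_{km}=\kappa_k\delta_{km}, \qquad
T_{km}=\kappa_k\,(V_{km}+C\delta_{km})\,\kappa_m.
\end{equation}
By (\ref{2.2}), $K$ maps $H^0$ bijectively onto $H^1_{bc}$. It is
compact in $H^0$ because $\kappa_k\to0$.

\begin{Lemma}
\label{lemR} Under the assumptions of Lemma~\ref{lemS},
\begin{equation}
\label{4.5} \|K\|^2\le\frac1{d|z|}, \qquad
\|T\|\le\frac{\varepsilon(|z|)}d.
\end{equation}
If $\varepsilon(|z|)<d$, then $\lambda=z^2$ is not in the spectrum of
$L_{bc}$, and the resolvent is the compact operator
\begin{equation}
\label{4.6} (\lambda-L_{bc})^{-1}=K(1-T)^{-1}K.
\end{equation}
\end{Lemma}

\begin{proof}
Both numbers $|z\pm k|$ are at least $d$, and one of them is at least
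$|z|$. This gives the bound for $K$. It also shows that the part $CK^2$
of $T$ has norm at most $|C|/(d|z|)$.

The squared Hilbert--Schmidt norm of the other part is
\begin{equation}
\label{4.7}
\sum_{k,m\in\Gamma}\frac{|V_{km}|^2}{|\lambda-k^2|\,|\lambda-m^2|}
\le\sum_{k,m\in\Lambda}
\frac{(k-m)^2\,r(k-m)^2}{|\lambda-k^2|\,|\lambda-m^2|}.
\end{equation}
Indeed, for $Per^\pm$ this is an equality by (\ref{3.1}). For $Dir$ we
have
$$
|V_{km}|^2\le2(k-m)^2r(k-m)^2+2(k+m)^2r(k+m)^2,
$$
so the $(k,m)$ term on the left of (\ref{4.7}) is at most the sum of the
four terms $(\pm k,\pm m)$ on the right. Now put $k=m+s$ and sum over
$m$ by Lemma~\ref{lemS}. We see that (\ref{4.7}) is at most
$4d^{-2}\sum_s\min(4,s^2/|z|^2)\,r(s)^2$, and (\ref{4.5}) follows.

Let $h\in H^0$. Every $y\in H^1_{bc}$ equals $Kf$ for a unique
$f\in H^0$. By Theorem~\ref{thmF}, such a $y$ lies in $D(L_{bc})$ and
solves $(\lambda-L_{bc})y=h$ if and only if
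$$
(\lambda-k^2)\kappa_kf_k-\sum_{m\in\Gamma}(V_{km}+C\delta_{km})
\kappa_mf_m=h_k, \qquad k\in\Gamma.
$$
After multiplication by $\kappa_k$, this system becomes $(1-T)f=Kh$. If
$\varepsilon(|z|)<d$, then $\|T\|<1$, so there is exactly one solution,
and (\ref{4.6}) holds.
\end{proof}

For $N,n\in\mathbb{N}$ we use the same rectangles and discs as
\cite{DM}:
$$
R_N=\{\lambda:\ -N<\operatorname{Re}\lambda<N^2+N,\
|\operatorname{Im}\lambda|<N\},
$$
$$
D_n=\{\lambda:\ |\lambda-n^2|<n/4\}.
$$

\begin{Theorem}
\label{thmL} Let $v$ satisfy (\ref{1.2}), and let $bc=Per^\pm$ or $Dir$.
Then $L_{bc}$ has discrete spectrum. Let $N\in\Gamma$ be positive and so
large that $\varepsilon(\sqrt N)\le1/20$; by (\ref{4.3}), all large
$N\in\Gamma$ qualify. Then:

(a) the spectrum of $L_{bc}$ is contained in
$$
U=R_N\cup\bigcup_{n\in\Gamma,\ n>N}D_n;
$$

(b) counted with algebraic multiplicity, $L_{Per^\pm}$ has $N+1$
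eigenvalues in $R_N$ and two in each of these discs, while $L_{Dir}$ has
$N$ eigenvalues in $R_N$ and one in each disc;

(c) every eigenvalue $\lambda$ in such a disc $D_n$ satisfies
$$
|\lambda-n^2|\le3n\,\varepsilon(n)=o(n).
$$
\end{Theorem}

\begin{proof}
(a) Let $\lambda=z^2\notin U$. Since $R_N$ contains the disc
$|\lambda|<N$, we have $|z|\ge\sqrt N\ge1$. We claim that
$\dist(z,\Lambda)\ge1/10$. Otherwise, after a change of the sign of $z$
if necessary, $|z-n|<1/10$ for some positive $n\in\Gamma$, and
$$
|\lambda-n^2|<\tfrac1{10}\big(2n+\tfrac1{10}\big)<n/4.
$$
This is impossible, because $D_n\subset U$ for every positive
$n\in\Gamma$ (if $n\le N$, then $D_n\subset R_N$). So Lemma~\ref{lemR}
applies with $d=1/10$ and gives
\begin{equation}
\label{4.8} \|K\|^2\le10, \qquad \|T\|\le1/2
\qquad\text{for all } \lambda\notin U.
\end{equation}
In particular, the resolvent exists and is compact at every
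$\lambda\notin U$. This proves (a) and the discreteness of the spectrum.

(b) For $0\le\tau\le1$, let $L_\tau$ be the operator $L_{bc}$ built from
$\tau C$ and $\tau Q$. Then $T$ is replaced by $\tau T$ and
$\varepsilon$ by $\tau\varepsilon$, so
$(\lambda-L_\tau)^{-1}=K(1-\tau T)^{-1}K$ outside $U$. By (\ref{4.8}),
$$
\|(\lambda-L_\tau)^{-1}-(\lambda-L_\sigma)^{-1}\|\le20\,|\tau-\sigma|,
\qquad\lambda\notin U.
$$
Let $G$ be one of the sets that form $U$. These sets are open and
pairwise disjoint, so $\partial G$ lies outside $U$. Hence the Riesz
projection of $L_\tau$ for $G$ is norm continuous in $\tau$, and its
rank is constant. Since $L_0e_k=k^2e_k$, this rank is the number of
$k\in\Gamma$ with $k^2\in G$. For $G=R_N$ the condition is $|k|\le N$,
and for $G=D_n$ it is $|k|=n$. This gives the numbers in (b).

(c) Write $\lambda=z^2$ with $\operatorname{Re}z\ge0$, and put
$d=|z-n|$. We may assume that $d>0$. Since $|z+n|\ge n$, we have
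$d<1/4$. Thus $d=\dist(z,\Lambda)$, $|z|\ge3n/4$ and $|z+n|\le9n/4$. As
$\lambda$ is an eigenvalue, Lemma~\ref{lemR} forces
$d\le\varepsilon(|z|)\le\varepsilon(3n/4)\le\frac43\varepsilon(n)$.
Therefore $|\lambda-n^2|=d\,|z+n|\le3n\,\varepsilon(n)$.
\end{proof}

{\em Remark.} Parts (a) and (b) are Theorem 21 of \cite{DM}, with one
correction. The numbers of eigenvalues in $R_N$ are printed there as
$2N+1$, $2N$ and $N+1$ for $Per^+$, $Per^-$ and $Dir$. The case $v=0$
shows that they should read $N+1$, $N+1$ and $N$. Part (c) is a
quantitative form of the remark that follows that theorem, according to
which the radii of the discs may be taken $o(n)$.

\section{Conclusion}

1. The potential enters Theorem~\ref{thmL} only through the function
$\varepsilon$. For fixed $t$, the quantity $\varepsilon(t)$ is a
seminorm of the pair $(C,Q)$, and it is at most $|C|/t+4\|Q\|$. Hence
one $N$ serves for all potentials in a small $H^{-1}$--neighborhood of
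$v$, and therefore for all potentials in a compact set.

If $\sum|s|^{2\beta}r(s)^2<\infty$ for some $\beta\in(0,1]$, then the
inequality $\min(4,x^2)\le4|x|^{2\beta}$ gives
$\varepsilon(t)=O(t^{-\beta})$. Part (c) then reads
$\lambda=n^2+O(n^{1-\beta})$. For $bc=Per^\pm$ and $\beta=1$ this is the
classical bound for $L^2$--potentials.

\medskip
2. The basic properties of $L_{bc}$, obtained in \cite{DM} by variation
of parameters, were not assumed above. They follow from what we have
proved. The operator is closed because it has a bounded resolvent.
Lemma~\ref{lemW} gives
$(L_{bc}(v)y,\varphi)=(y,L_{bc}(\overline v)\varphi)$ on the respective
domains. For large negative $\lambda$ the resolvents of these two
operators exist, and so they are adjoint to each other. Being injective,
they have dense ranges. Thus $L_{bc}(v)$ is densely defined and
$L_{bc}(v)^*=L_{bc}(\overline v)$.

\medskip
3. The last section of \cite{DM} announces, without proofs, theorems
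that relate the smoothness of $v$ to the decay of spectral gaps. They
are proved in \cite{DM09}, starting from the statements of our
Theorems~\ref{thmF} and~\ref{thmL}. We have not treated them here, nor
the operator on the whole line.

\end{document}
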